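\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\Sub}{\mathop{\mathrm{Sub}}\nolimits}
\newcommand{\LF}{\mathop{\mathrm{LF}}\nolimits}

\begin{document}

\title[Bekka's theorem for groupoids]{Bekka's theorem for \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekka proved that the $C^{\ast}$-algebra of an amenable group is residually finite-dimensional exactly when the group is maximally almost periodic.
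For amenable \'etale groupoids, Shulman and Skalski found one necessary condition and one sufficient condition, and asked whether the sufficient condition is also necessary.
We give a condition that is both:
the $C^{\ast}$-algebra is residually finite-dimensional if and only if an explicit system of linear equations in each local group has no non-zero finitely supported solution.
We deduce that their question has a negative answer, by constructing an amenable groupoid whose $C^{\ast}$-algebra is residually finite-dimensional although none of its local groups is maximally almost periodic.
\end{abstract}

\maketitle

\section{Introduction and motivation}

A $C^{\ast}$-algebra is {\em residually finite-dimensional} (RFD) if its finite-dimensional representations separate its points.
A discrete group whose finite-dimensional unitary representations separate its points is said to be {\em maximally almost periodic} (MAP).
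By a theorem of Bekka \cite{Bekka,BL}, the two notions match for amenable groups:
such a group is MAP if and only if its $C^{\ast}$-algebra is RFD.
Since the work of Renault \cite{Renault}, \'etale groupoids have served as a common generalization of groups, group actions and graphs,
and it is natural to ask what form Bekka's theorem takes for them.

This problem was studied by Shulman and Skalski \cite{SS}.
Call a unit of a groupoid {\em periodic} if its orbit is finite, and let $G$ be an amenable, second countable, Hausdorff \'etale groupoid.
They proved that if $C^{\ast}(G)$ is RFD then the periodic units are dense,
and that if the periodic units with MAP local groups are dense then $C^{\ast}(G)$ is RFD \cite[Theorem~C]{SS}.
They asked whether the second implication can be reversed.
The RFD property has since been investigated for graph algebras \cite{Bellier} and ultragraph algebras \cite{GR}
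but, as far as we know, their question has remained open and no characterization has been available for general groupoids.

This paper has two main results.
The first, Theorem~\ref{thm:main}, is such a characterization.
For a periodic unit $y$, let $N_{y}$ consist of the elements of the local group at $y$ that act trivially in all its finite-dimensional unitary representations.
We show that $C^{\ast}(G)$ is RFD if and only if zero is the only compactly supported continuous function $f$ on $G$ such that
$$\sum_{h \in N_{y}} f(\gamma h) = 0$$
for all periodic $y$ and all arrows $\gamma$ with domain $y$.
This condition can be tested by linear algebra in one local group at a time.
The theorem applies more generally to the reduced algebra of any second countable \'etale groupoid whose local groups are amenable, Hausdorff or not.
The second result, Theorem~\ref{thm:answer}, answers the question of Shulman and Skalski in the negative.
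The same construction shows that the most literal translation of Bekka's theorem is false:
it is not enough for finite-dimensional representations to separate the bisections of $G$.

Bekka's argument rests on tensor powers, and we use it in Lemma~\ref{lem:norms}.
It cannot do the whole job, because representations of a groupoid that live on different orbits have no useful tensor product.
What takes its place is a family of subgroups of each local group, obtained as limits of the groups $N_{y}$.
We have borrowed this device, and the linear equations attached to it, from Hume's work on singular ideals \cite{Hume1}.
The fact we need about such families, Theorem~\ref{thm:separating}, is the amenable case of a question raised there.
Hume settled it for direct limits of virtually torsion-free solvable groups and for families of finite subgroups, among other cases; see also his later paper \cite{Hume2}.
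We need it for arbitrary families in arbitrary amenable groups and so give a complete proof in Section~2, but it is a tool here and we claim no priority for it.
The proof goes through a statement about invariant random subgroups whose form is modelled on the theorem of Bader, Duchesne and L\'ecureux \cite{BDL}.

We refer to \cite{Paterson,Renault} for groupoids and their algebras and to \cite{ADR} for amenability.
Our conventions are as follows.
All groups are countable.
An \'etale groupoid $G$ is assumed to be second countable and to have a locally compact Hausdorff unit space $G^{0}$, but $G$ itself need not be Hausdorff.
The domain and range maps are $\dom$ and $\ran$.
For $x \in G^{0}$ we write $L_{x}$ for the set of arrows with domain $x$, and $G_{x}$ for the {\em local group}, or isotropy group, at $x$.
If $U$ is an open bisection and $y \in \dom (U)$, then $U(y)$ denotes the unique arrow in $U \cap L_{y}$.
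The {\em convolution algebra} $\CC (G)$ is spanned by the spaces $C_{c}(U)$, where $U$ is an open bisection and functions are extended by zero.
It equals $C_{c}(G)$ when $G$ is Hausdorff.
Its regular representation on $\ell^{2}(L_{x})$ is denoted by $\lambda_{x}$,
and $C^{\ast}_{r}(G)$ is its completion in the norm $\|f\|_{r} = \sup_{x} \|\lambda_{x}(f)\|$.
Representations of $\ast$-algebras are always $\ast$-representations on Hilbert spaces.

\section{The structure of separating families}

This section is about groups alone.
We first show that an invariant random subgroup which is unlikely to contain any given large subgroup lies in the locally finite radical.
We then use F\o lner sets to produce such invariant random subgroups, and draw the consequence needed in Section~3.

\subsection{The locally finite radical}

Every group $\Gamma$ has a largest locally finite normal subgroup $\LF (\Gamma)$, and the radical of $\Gamma / \LF (\Gamma)$ is trivial.
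{\em Dietzmann's lemma} says that a finite, conjugation-invariant set of torsion elements generates a finite subgroup.
In particular, a torsion element with finitely many conjugates belongs to $\LF (\Gamma)$.
These facts may be found in \cite[Chapter~14]{Robinson}.

\begin{lemma}\label{lem:radical}
Let $K'$ be a subgroup of finite index in $K$.
Then every locally finite normal subgroup $T$ of $K'$ is contained in $\LF (K)$.
\end{lemma}
\begin{proof}
Let $K''$ be the normal core of $K'$ in $K$.
The group $\LF (K'')$ is characteristic in $K''$, and so $T \cap K'' \subseteq \LF (K'') \subseteq \LF (K)$.
The image of $T$ in $K/\LF (K)$ is therefore finite, and it is normalized by a subgroup of finite index.
Its elements are torsion and have finitely many conjugates.
They lie in the radical of $K/\LF (K)$ and so are trivial.
\end{proof}

The set $\Sub (\Gamma)$ of subgroups of $\Gamma$ is a closed subset of $\{0,1\}^{\Gamma}$ on which $\Gamma$ acts by conjugation.
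For $A \subseteq \Gamma$ put
$$V_{A} = \{ N \in \Sub (\Gamma) \colon A \subseteq N \},$$
and write $V_{g}$ for $V_{\{g\}}$.
This set is clopen if $A$ is finite or is a finitely generated subgroup.
We have $gV_{h} = V_{ghg^{-1}}$, and $g$ fixes every point of $V_{g}$.

An {\em invariant random subgroup} of $\Gamma$ is an invariant Borel probability measure $\mu$ on $\Sub (\Gamma)$.
We call it {\em spread} if there is a constant $C$ such that
\begin{equation}\label{eq:spread}
\mu (V_{H}) \leq C/|H| \quad \mbox{for every finitely generated subgroup } H,
\end{equation}
where the right-hand side means $0$ if $H$ is infinite.
If a probability measure satisfies \eqref{eq:spread} and is invariant under a subgroup $K$,
then its image under $N \mapsto N \cap K$ is a spread invariant random subgroup of $K$, which we call its {\em restriction} to $K$.

\subsection{Spread invariant random subgroups}

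A {\em bad triple} $(K,S,\mu)$ consists of an infinite group $K$, a finite generating set $S$ and a spread invariant random subgroup $\mu$ of $K$
such that $\mu (V_{s}) > 0$ for all $s \in S$.
Its {\em density} is $\min_{s \in S} \mu (V_{s})$.
Our aim is to show that there are no bad triples, and so up to Theorem~\ref{thm:spread} we assume that there are some.

Let $\delta \in (0,1]$ be the supremum of their densities, and fix an integer $n > 4/\delta^{2}$.
Among the bad triples of density greater than $\delta - \delta/(2n)$, choose one $(K,S,\mu)$ in which $S$ is as small as possible.
Let $C$ be as in \eqref{eq:spread}.
The elements of $S$ are torsion, by \eqref{eq:spread}.
None of them lies in $\LF (K)$.
Indeed, if $s$ did, then $S \setminus \{s\}$ would generate an infinite group, since $K$ is not locally finite,
and restricting $\mu$ to that group would contradict the choice of $S$.
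Fix an element $c \in S$ and a non-principal ultrafilter $\omega$ on $\N$.

\begin{lemma}\label{lem:sequence}
There is a sequence $(w_{k})$ in $K$ with the following properties.
\begin{description}
\item[{\rm (i)}] Each coset of $\LF (K)$ contains $w_{k}cw_{k}^{-1}$ for only finitely many $k$.
\item[{\rm (ii)}] For each $s \in S$, the weak limit $f_{s} = \lim_{k \to \omega} 1_{w_{k}V_{s}}$ in $L^{2}(\mu)$ satisfies $0 \leq f_{s} \leq \delta$.
\end{description}
\end{lemma}
\begin{proof}
We show first that every finite-dimensional unitary representation $\rho$ of $K$ has finite image.
Let $s \in S$, put $\alpha = \mu (V_{s})$, and let $s_{1}, \ldots, s_{m}$ be conjugates of $s$, where $m \geq 2/\alpha$.
By the Cauchy--Schwarz inequality,
$$\sum_{i \neq j} \mu (V_{s_{i}} \cap V_{s_{j}}) \geq m^{2}\alpha^{2} - m\alpha \geq m^{2}\alpha^{2}/2.$$
Thus $\mu (V_{s_{i}} \cap V_{s_{j}}) \geq \alpha^{2}/2$ for some $i \neq j$, and then $s_{i}^{-1}s_{j}$ has order at most $2C/\alpha^{2}$.
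If the conjugacy class of $s$ had infinite image, then by compactness we could choose the $\rho (s_{i})$ to be distinct and as close together as we pleased.
But unitaries of bounded order other than $1$ are bounded away from $1$.
Hence each such image is finite, and $\rho (K)$ is finite by Dietzmann's lemma.

Let $\mathcal{A}$ be the Boolean algebra of measurable subsets of $\Sub (K)$, taken modulo null sets, that have finitely many translates.
We claim that
\begin{equation}\label{eq:density}
\mu (V_{s} \cap B) \leq \delta \mu (B) \quad \mbox{for all } s \in S \mbox{ and } B \in \mathcal{A}.
\end{equation}
The translates of $B$ generate a finite invariant subalgebra, and it is enough to treat its atoms.
So we may assume that $\mu (B) > 0$ and that distinct translates of $B$ are disjoint.
The stabilizer $K'$ of $B$ has finite index.
The conditional measure $\mu_{B}$ is $K'$-invariant and satisfies \eqref{eq:spread} with the constant $C/\mu (B)$.
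Put $T = \{ t \in K' \colon \mu_{B}(V_{t}) > \delta \}$.
Each finite subset of $T$ generates a finite group, for otherwise restricting $\mu_{B}$ would give a bad triple of density greater than $\delta$.
Thus $T$ generates a locally finite normal subgroup of $K'$, and $T \subseteq \LF (K)$ by Lemma~\ref{lem:radical}.
Suppose that \eqref{eq:density} fails for $s$.
Since $s$ fixes $V_{s} \cap B$ pointwise, $sB$ meets $B$ in a set of positive measure, and so $s \in K'$.
But then $s \in T \subseteq \LF (K)$, which we have excluded.

Let $\mathcal{K}$ be the closed span of the finite-dimensional invariant subspaces of $L^{2}(\mu)$.
By the first paragraph, $\mathcal{K}$ is the $L^{2}$-space of the $\sigma$-algebra generated by $\mathcal{A}$.
The projection $e_{s}$ of $1_{V_{s}}$ onto $\mathcal{K}$ is therefore a conditional expectation, and $0 \leq e_{s} \leq \delta$ by \eqref{eq:density}.

The image of $c$ in $K/\LF (K)$ is a non-trivial torsion element, and so its conjugacy class $D$ is infinite.
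It follows that $\ell^{2}(D)$ has no non-zero finite-dimensional invariant subspace,
because the projection onto one would have constant diagonal and finite trace.
The representation of $K$ on $\mathcal{K}^{\perp} \oplus \ell^{2}(D)$ is thus weakly mixing,
and so there is a sequence $(w_{k})$ that tends to $0$ on this space in the weak operator topology \cite[Chapter~2]{KL}.
The summand $\ell^{2}(D)$ gives (i).
The summand $\mathcal{K}^{\perp}$ shows that $f_{s}$ is the weak limit of the translates $w_{k}e_{s}$, and this gives (ii).
\end{proof}

We now build a group containing a sequence of generic conjugates of $K$; in the language of model theory, this sequence is indiscernible.
Say that a property holds for {\em almost all} $(k_{1}, \ldots, k_{m})$ if for $\omega$-almost all $k_{1}$, for $\omega$-almost all $k_{2}$, and so on in this order, it holds.
Take the free product of copies of $K$ indexed by $1,2,\ldots$, and write $g[j]$ for the copy of $g$ with index $j$.
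Declare a word with indices at most $m$ to be trivial if the substitution
$$g[j] \mapsto w_{k_{j}} g w_{k_{j}}^{-1}$$
turns it into the identity of $K$ for almost all $(k_{1}, \ldots, k_{m})$.
The trivial words form a normal subgroup, and we denote the quotient by $\widehat{K}$.
Quantifiers over unused indices have no effect, and so we have the following {\em shift principle}:
the truth of an equation in $\widehat{K}$ is unchanged when a strictly increasing map is applied to the indices occurring in it.

For the next three lemmas, let $T$ be a subset of $S$ that contains $c$ and has at most $n$ elements.

\begin{lemma}\label{lem:growth}
There is a constant $C_{T}$ such that, for all $m$ and all $t_{1}, \ldots, t_{m} \in T$,
the subgroup $\langle t_{1}[1], \ldots, t_{m}[m] \rangle$ of $\widehat{K}$ has order at most $C_{T}(2/\delta)^{m}$.
\end{lemma}
\begin{proof}
For $s \in S$ we have $f_{s} \leq \delta$ and $\int f_{s} \, d\mu = \mu (V_{s}) > \delta - \delta/(2n)$.
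By Markov's inequality, the set where $f_{s} < \delta/2$ has measure less than $1/n$.
Hence the set $Z$ where $f_{t} \geq \delta/2$ for all $t \in T$ has positive measure.
Taking weak limits one at a time, we obtain
$$\lim_{k_{1} \to \omega} \cdots \lim_{k_{m} \to \omega} \mu \Bigl( \bigcap_{j} w_{k_{j}}V_{t_{j}} \Bigr)
= \int \prod_{j} f_{t_{j}} \, d\mu \geq \mu (Z)(\delta/2)^{m}.$$
Put $C_{T} = 2C/\mu (Z)$.
By \eqref{eq:spread}, for almost all $(k_{1}, \ldots, k_{m})$ the elements $w_{k_{j}}t_{j}w_{k_{j}}^{-1}$ generate a group of order at most $C_{T}(2/\delta)^{m}$.
Finitely many words that are distinct in $\widehat{K}$ remain distinct under almost all substitutions, and the result follows.
\end{proof}

Write $g \ast x$ for $gxg^{-1}$, and for $a < b$ put $d(a,b) = c[a]^{-1}c[b]$.

\begin{lemma}\label{lem:count}
Let $t_{1}, \ldots, t_{r} \in T$ and let $r < a < b$.
Then $d(a,b)$ has fewer than $n$ conjugates under the group $Q = \langle t_{1}[1], \ldots, t_{r}[r] \rangle$.
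\end{lemma}
\begin{proof}
Suppose that $g_{1}, \ldots, g_{n} \in Q$ give distinct conjugates $x_{i}(a,b) = g_{i} \ast d(a,b)$.
By the shift principle, these are distinct for every choice of $r < a < b$.
Consider the $n^{m}$ products
$$x_{i_{1}}(r+1,r+2) \, x_{i_{2}}(r+3,r+4) \cdots x_{i_{m}}(r+2m-1,r+2m).$$
By Lemma~\ref{lem:growth} they lie in a group of order at most $C_{T}(2/\delta)^{r}(4/\delta^{2})^{m}$.
Since $n > 4/\delta^{2}$, two of them are equal once $m$ is large.
Cancel on the right as far as the last position where the subscripts differ.
This leaves an equation
$$x_{i}(a,a+1) = u \, x_{j}(a,a+1),$$
where $i \neq j$, $a > r$, and $u$ involves only indices less than $a$.
By the shift principle, the same equation holds, with the same $u$, for the pairs $(a+1,a+2)$ and $(a,a+2)$.
Now $d(a,a+2) = d(a,a+1)d(a+1,a+2)$, and so
$$u \, x_{j}(a,a+1) \, x_{j}(a+1,a+2) = x_{i}(a,a+2) = u \, x_{j}(a,a+1) \, u \, x_{j}(a+1,a+2).$$
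Thus $u = 1$ and $x_{i}(a,a+1) = x_{j}(a,a+1)$, a contradiction.
\end{proof}

The above lemma concerns letters taken from different copies of $K$.
The next shows that they may as well come from the same copy.

\begin{lemma}\label{lem:merge}
Let $t_{1}, \ldots, t_{\ell} \in T$ and let $j_{1} < \cdots < j_{\ell} < a < b$.
Then
$$(t_{1}[j_{1}] \cdots t_{\ell}[j_{\ell}]) \ast d(a,b) = (t_{1} \cdots t_{\ell})[1] \ast d(a,b).$$
\end{lemma}
\begin{proof}
We use induction on $\ell$, the case $\ell = 0$ being trivial.
Put $x = (t_{2}[j_{2}] \cdots t_{\ell}[j_{\ell}]) \ast d(a,b)$.
We claim that $t_{1}[i] \ast x = t_{1}[j] \ast x$ whenever $i < j$ and $j$ is smaller than all the indices in $x$.
By the shift principle, it is enough to prove this for one choice of all the indices.
Let the indices in $x$ be $n+1, n+2, \ldots$ and apply Lemma~\ref{lem:count} to the group generated by
$t_{1}[1], \ldots, t_{1}[n]$ and $t_{2}[n+1], \ldots, t_{\ell}[n+\ell-1]$.
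It shows that two of the $n$ elements $t_{1}[1] \ast x, \ldots, t_{1}[n] \ast x$ coincide, which proves the claim.
Hence $t_{1}[j_{1}] \ast x = t_{1}[1] \ast x$, and the induction hypothesis applied to $x$ gives the result.
\end{proof}

\begin{theorem}\label{thm:spread}
If $\mu$ is a spread invariant random subgroup of a group $\Gamma$, then $\mu$-almost every subgroup is contained in $\LF (\Gamma)$.
\end{theorem}
\begin{proof}
Almost every subgroup is contained in the normal subgroup generated by the elements $g$ with $\mu (V_{g}) > 0$.
If this subgroup is not locally finite, then restricting $\mu$ gives a bad triple.
It therefore remains to derive a contradiction from the triple chosen above.

We claim that $d = d(2,3)$ has fewer than $n$ conjugates under the first copy of $K$.
Suppose not.
Begin with $d$, and $n-1$ times adjoin a new conjugate by applying some $s[1]$, where $s \in S$, to a conjugate already found.
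This is possible because $S$ generates $K$ and consists of torsion elements.
We obtain $n$ distinct conjugates $g_{i}[1] \ast d$, where the $g_{i}$ are products of elements from a set of at most $n-1$ generators.
Let $T$ be that set together with $c$.
Let $r$ be the sum of the lengths of these products, and give their letters the indices $1, \ldots, r$ in order.
By the shift principle, the elements $g_{i}[1] \ast d(r+1,r+2)$ are distinct.
By Lemma~\ref{lem:merge}, they are all conjugates of $d(r+1,r+2)$ under the group generated by the $r$ indexed letters.
This contradicts Lemma~\ref{lem:count}.

There are therefore elements $h_{1} = 1, h_{2}, \ldots, h_{m}$ of $K$ such that, for all $s \in S$ and all $i$,
we have $(sh_{i})[1] \ast d = h_{j}[1] \ast d$ for some $j$.
Also $d^{e} = 1$ for some $e \geq 1$, by Lemma~\ref{lem:growth}.
These finitely many equations hold in $K$ after substitution, for almost all $(k_{1},k_{2},k_{3})$.
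Fix $k_{1}$ and $k_{2}$ so that they hold for infinitely many $k_{3}$.
For each such $k_{3}$, the element
$$(w_{k_{2}}cw_{k_{2}}^{-1})^{-1} (w_{k_{3}}cw_{k_{3}}^{-1})$$
is torsion, and it belongs to a finite set that is closed under conjugation by the generating set $w_{k_{1}}Sw_{k_{1}}^{-1}$ of $K$.
It therefore lies in $\LF (K)$.
This contradicts Lemma~\ref{lem:sequence}(i).
\end{proof}

\subsection{Separating families in amenable groups}

For $N \in \Sub (\Gamma)$, the group algebra $\C \Gamma$ acts on $\ell^{2}(\Gamma/N)$.
We denote the basis vector of the coset $gN$ by $\delta_{gN}$.
If $a \in \C \Gamma$, then $a\delta_{N} = 0$ if and only if the coefficients of $a$ add up to zero on every left coset of $N$.
A set $\X \subseteq \Sub (\Gamma)$ is called {\em separating} if the linear equations
\begin{equation}\label{eq:linear}
\sum_{h \in gN} a(h) = 0 \qquad (g \in \Gamma, \ N \in \X)
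\end{equation}
have no non-zero solution $a \in \C \Gamma$.
In particular, the empty set is not separating.

\begin{theorem}\label{thm:separating}
Let $\Gamma$ be amenable, and let $\X \subseteq \Sub (\Gamma)$ be closed, invariant and separating.
\begin{description}
\item[{\rm (i)}] The members of $\X$ contained in $\LF (\Gamma)$ form a separating set.
\item[{\rm (ii)}] For each finite set $W \subseteq \Gamma$ containing $1$, there are $N_{1}, \ldots, N_{m} \in \X$ and $\xi_{1}, \ldots, \xi_{m} \in \C \Gamma$ such that
$\sum_{i} \langle g\xi_{i}\delta_{N_{i}}, \xi_{i}\delta_{N_{i}} \rangle$
equals $1$ when $g = 1$, and equals $0$ for all other $g \in W$.
\end{description}
\end{theorem}
\begin{proof}
(i) For non-zero $a \in \C \Gamma$ put $\Y_{a} = \{ N \colon a\delta_{N} = 0 \}$.
This set is clopen, and $g\Y_{a} = \Y_{gag^{-1}}$.
Let $M$ be the set of probability measures $\mu$ on $\X$ such that
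$$\mu (V_{H}) \leq \frac{1}{|H|} \quad \mbox{and} \quad \mu (\Y_{a}) \leq 1 - \frac{1}{|\mathrm{supp}\, a|^{2}}$$
for all finitely generated subgroups $H$ and all $a \neq 0$.
It is compact, convex and invariant.
We show that it is non-empty.

Let $F$ run through a right F\o lner sequence.
Since $\X$ is separating, the coset sums in \eqref{eq:linear} span the dual of $\C^{F}$.
Choose a basis from among them, belonging to cosets $g_{j}N_{j}$ for $1 \leq j \leq |F|$,
and let $\mu_{F}$ be the average of the point masses at the $N_{j}$.

If $H \subseteq N_{j}$, then the $j$th functional is a combination of sums over left cosets of $H$.
The number of such $j$ is therefore at most the number of left cosets of $H$ that meet $F$.
If $A$ is a non-empty finite subset of $H$, then each of these cosets contains at least $|A|$ points of $FA$.
Thus $\mu_{F}(V_{H}) \leq |FA|/(|F||A|)$, which tends to $1/|A|$.

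Now let $a \neq 0$ have support $A$.
There are $(1 - o(1))|F|$ elements $x$ with $xA \subseteq F$, and each set $xA$ meets $x'A$ for at most $|A|^{2}$ elements $x'$.
We may therefore find $(1 - o(1))|F|/|A|^{2}$ translates $xa$ with pairwise disjoint supports inside $F$.
They are linearly independent, and they are annihilated by every basis functional with $N_{j} \in \Y_{a}$.
Thus $\mu_{F}(\Y_{a}) \leq 1 - |A|^{-2} + o(1)$.

It follows that every cluster point of the $\mu_{F}$ belongs to $M$.
By amenability, $M$ contains an invariant measure $\mu$.
By Theorem~\ref{thm:spread}, it is carried by the members of $\X$ contained in $\LF (\Gamma)$.
Since $\mu (\Y_{a}) < 1$, these do not all belong to $\Y_{a}$, as required.

(ii) Let $H$ be the finite group generated by $W \cap \LF (\Gamma)$.
Let $\sigma$ be an irreducible representation of $H$, with central idempotent $e_{\sigma} \in \C H$.
By (i), there is $N \in \X$ such that $N \subseteq \LF (\Gamma)$ and $e_{\sigma}\delta_{N} \neq 0$.
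Then $\C H\delta_{N}$ contains a copy of $\sigma$.
Take an orthonormal basis of this copy and multiply its elements by $(\dim \sigma / |H|)^{1/2}$.
As $\sigma$ varies we obtain finitely many vectors $\xi_{i}\delta_{N_{i}}$.
For $g \in H$ the sum in the statement equals $|H|^{-1}\sum_{\sigma} \dim \sigma \cdot \mathrm{tr}\, \sigma (g)$, which has the required values.
For $g \notin \LF (\Gamma)$ each term vanishes, because the $i$th vector is supported on $\LF (\Gamma)/N_{i}$ and $g$ moves this set off itself.
\end{proof}

\section{The finite-dimensional representations of an \'etale groupoid}

Throughout this section $G$ is an \'etale groupoid.
We begin by locating its finite-dimensional representations on the finite orbits.
We then record what they see near an arbitrary unit by means of a family of subgroups, to which Theorem~\ref{thm:separating} can be applied.

\subsection{Periodic units}

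The following is due to Shulman and Skalski \cite[Section~2]{SS} when $G$ is Hausdorff.
Its algebraic counterpart, for the groupoid of filters of an inverse semigroup, may be found in \cite{Steinberg} and \cite[Section~4]{LMS}.
We include a proof that covers the non-Hausdorff case.

\begin{lemma}\label{lem:finite}
Each finite-dimensional representation $\pi$ of $\CC (G)$ factors through the restriction map $\CC (G) \rightarrow \C [G|_{F}]$, for some finite invariant set $F \subseteq G^{0}$.
\end{lemma}
\begin{proof}
On $C_{c}(G^{0})$, the representation $\pi$ is a direct sum of point evaluations and a zero representation.
Let $F$ be the finite set of points that occur.
If $U$ is an open bisection and $f \in C_{c}(U)$, then $f^{\ast}f$ and $ff^{\ast}$ belong to $C_{c}(G^{0})$.
Hence $\pi (f) = 0$ if and only if $f$ vanishes on $\dom^{-1}(F)$, and also if and only if $f$ vanishes on $\ran^{-1}(F)$.
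An arrow with exactly one end in $F$ would give a function contradicting this, and so $F$ is invariant.
Restriction to $G|_{F} = \dom^{-1}(F)$ is therefore a surjective $\ast$-homomorphism.

Let $f = \sum_{j} f_{j}$ belong to its kernel, where $f_{j} \in C_{c}(U_{j})$.
Only finitely many arrows $\gamma \in \dom^{-1}(F)$ lie in some $U_{j}$.
For each of them choose an open bisection that is contained in every $U_{j}$ containing $\gamma$ and that meets $\dom^{-1}(F)$ in $\gamma$ alone.
Let $e_{\gamma}$ be a compactly supported continuous function on it with $e_{\gamma}(\gamma) = 1$.
The function $f_{j} - \sum_{\gamma} f_{j}(\gamma)e_{\gamma}$ belongs to $C_{c}(U_{j})$ and vanishes on $\dom^{-1}(F)$, and so $\pi$ annihilates it.
Summing over $j$ gives $\pi (f) = \sum_{\gamma} f(\gamma)\pi (e_{\gamma}) = 0$.
\end{proof}

Let $y$ be a periodic unit, with an orbit $O$ of $m$ points.
Choosing an arrow from $y$ to each point of $O$ identifies $\C [G|_{O}]$ with $M_{m}(\C G_{y})$.
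By Lemma~\ref{lem:finite}, the finite-dimensional representations of $\CC (G)$ are thus the direct sums of zero representations and of representations obtained in this way from finite-dimensional unitary representations of the groups $G_{y}$.
Let $\|f\|_{\fd}$ be the supremum of $\|\pi (f)\|$ over all of them.

Let $N_{y}$ be the {\em von Neumann kernel} of $G_{y}$, that is, the intersection of the kernels of its finite-dimensional unitary representations.
The group $G_{y}/N_{y}$ is MAP, and $\gamma N_{y}\gamma^{-1} = N_{\ran (\gamma)}$ for all $\gamma \in L_{y}$.
The regular representation of $G_{y}/N_{y}$ gives a representation $\pi_{y}$ of $\CC (G)$ on $\ell^{2}(L_{y}/N_{y})$, namely
$$\pi_{y}(f)\delta_{\gamma N_{y}} = \sum_{\alpha \in L_{\ran (\gamma)}} f(\alpha)\delta_{\alpha \gamma N_{y}}.$$
The equations mentioned in the introduction are
\begin{equation}\label{eq:global}
\sum_{h \in N_{y}} f(\gamma h) = 0 \qquad (y \mbox{ periodic}, \ \gamma \in L_{y}).
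\end{equation}

\begin{lemma}\label{lem:norms}
Let $f \in \CC (G)$.
\begin{description}
\item[{\rm (i)}] If $f$ satisfies \eqref{eq:global}, then $\|f\|_{\fd} = 0$.
\item[{\rm (ii)}] $\|\pi_{y}(f)\| \leq \|f\|_{\fd}$ for every periodic unit $y$.
\item[{\rm (iii)}] If the local groups of $G$ are amenable, then $\|f\|_{\fd} \leq \|f\|_{r}$.
\end{description}
\end{lemma}
\begin{proof}
(i) The equations belonging to the points of the orbit of $y$ say that the image of $f$ in $M_{m}(\C [G_{y}/N_{y}])$ is zero.

(ii) This is Bekka's argument.
Given finitely many non-identity elements of $G_{y}/N_{y}$, choose a finite-dimensional unitary representation $\rho$ that is non-trivial on each of them.
The normalized trace of $\rho \oplus 1$ has modulus less than $1$ on these elements, and so the normalized traces of its tensor powers tend to $0$ there.
Hence the regular representation of $G_{y}/N_{y}$ is weakly contained in the sum of the finite-dimensional ones.
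The resulting inequality of norms passes to $m \times m$ matrices.

(iii) The representation $\lambda_{y}$ is obtained from the regular representation of $G_{y}$, which by amenability weakly contains every unitary representation of $G_{y}$.
\end{proof}

\subsection{The limit kernels at a unit}

Fix a unit $x$, periodic or not.
For each $g \in G_{x}$ choose an open bisection $U_{g}$ containing $g$.
Any two choices agree over a neighbourhood of $x$, and so the choice will not matter.
Let $\p$ be an ultrafilter on the set of periodic units that converges to $x$, and define
$$N_{\p} = \{ g \in G_{x} \colon U_{g}(y) \in N_{y} \mbox{ for $\p$-almost all } y \}.$$
Since $U_{g}^{-1}U_{h}$ is an open bisection containing $g^{-1}h$, we have
\begin{equation}\label{eq:cosets}
g^{-1}h \in N_{\p} \quad \mbox{iff} \quad U_{g}(y)N_{y} = U_{h}(y)N_{y} \mbox{ for $\p$-almost all } y.
\end{equation}
The right-hand side defines an equivalence relation on $G_{x}$, and so $N_{\p}$ is a subgroup.
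We call these subgroups the {\em limit kernels} at $x$, and denote the set of all of them by $\X_{x}$.
It is empty exactly when $x$ is outside the closure of the set of periodic units.

\begin{lemma}\label{lem:closed}
The set $\X_{x}$ is closed and invariant in $\Sub (G_{x})$.
\end{lemma}
\begin{proof}
The ultrafilters converging to $x$ form a closed subset of the compact space of all ultrafilters on the periodic units, and the map $\p \mapsto N_{\p}$ is continuous.
Thus $\X_{x}$ is closed.
Let $g \in G_{x}$.
The partial homeomorphism $\theta (y) = \ran (U_{g}(y))$ fixes $x$ and preserves periodicity, and $U_{g}(y)N_{y}U_{g}(y)^{-1} = N_{\theta (y)}$ for periodic $y$.
It follows that the image of $\p$ under $\theta$ has limit kernel $gN_{\p}g^{-1}$.
\end{proof}

For $\xi \in \C G_{x}$, and for periodic $y$ close enough to $x$, put
$$\xi_{y} = \sum_{g} \xi (g)\delta_{U_{g}(y)N_{y}} \in \ell^{2}(L_{y}/N_{y}).$$

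\begin{lemma}\label{lem:limit}
Let $N = N_{\p}$ and $\xi \in \C G_{x}$.
Then $\|\xi_{y}\| = \|\xi \delta_{N}\|$ for $\p$-almost all $y$, and for all $f \in \CC (G)$ we have
$$\lim_{y \to \p} \langle \pi_{y}(f)\xi_{y}, \xi_{y} \rangle = \sum_{u \in G_{x}} f(u) \langle u\xi \delta_{N}, \xi \delta_{N} \rangle.$$
\end{lemma}
\begin{proof}
The first statement is immediate from \eqref{eq:cosets}.
For the second, it is enough to take $f \in C_{c}(U)$ for an open bisection $U$, and to prove for $g,h \in G_{x}$ that
$$\lim_{y \to \p} \langle \pi_{y}(f)\delta_{U_{g}(y)N_{y}}, \delta_{U_{h}(y)N_{y}} \rangle = \sum_{u \in G_{x}} f(u) \langle \delta_{ugN}, \delta_{hN} \rangle.$$
Let $\varphi \in C_{c}(G^{0})$ be equal to $f(U(z))$ at $z \in \dom (U)$ and to zero elsewhere.
Put $y' = \ran (U_{g}(y))$, which tends to $x$.
The inner product on the left equals $\varphi (y')$ if $y' \in \dom (U)$ and $(UU_{g})(y)N_{y} = U_{h}(y)N_{y}$, and equals $0$ otherwise.
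If $\varphi (x) = 0$, then both sides are zero.
Otherwise put $u = U(x)$.
If $\ran (u) \neq x$, then the ranges of $(UU_{g})(y)$ and $U_{h}(y)$ converge to different points, and again both sides are zero.
If $u \in G_{x}$, then $UU_{g}$ is an open bisection containing $ug$.
By \eqref{eq:cosets}, the limit is $f(u)$ if $ugN = hN$, and is $0$ if not.
\end{proof}

\subsection{The main result}

We can now say exactly when the reduced algebra is RFD.

\begin{theorem}\label{thm:main}
Let $G$ be an \'etale groupoid whose local groups are amenable.
Then the following are equivalent.
\begin{enumerate}
\item $C^{\ast}_{r}(G)$ is residually finite-dimensional.
\item The finite-dimensional representations of $\CC (G)$ separate its points.
\item The equations \eqref{eq:global} have no non-zero solution in $\CC (G)$.
\item For every unit $x$, the set $\X_{x}$ of limit kernels is separating.
\item For every unit $x$, the limit kernels contained in $\LF (G_{x})$ form a separating set.
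\end{enumerate}
\end{theorem}
\begin{proof}
The algebra $\CC (G)$ embeds in $C^{\ast}_{r}(G)$, and so (1) implies (2).
By Lemma~\ref{lem:norms}(i), (2) implies (3).
Conditions (4) and (5) are equivalent by Lemma~\ref{lem:closed} and Theorem~\ref{thm:separating}(i).

We prove that (3) implies (4).
Suppose that $a \in \C G_{x}$ is non-zero and that $a\delta_{N} = 0$ for all $N \in \X_{x}$.
Let $B$ be the set of periodic units $y$ at which the vector $a_{y}$ is defined and non-zero.
By the first statement of Lemma~\ref{lem:limit}, no ultrafilter containing $B$ converges to $x$.
Hence $x$ has an open neighbourhood $V$ that is disjoint from $B$ and is contained in $\dom (U_{g})$ for each $g$ in the support of $a$.
Choose $\varphi \in C_{c}(V)$ with $\varphi (x) = 1$, define $\varphi_{g} \in C_{c}(U_{g})$ by $\varphi_{g}(U_{g}(y)) = \varphi (y)$, and put
$$f = \sum_{g} a(g)\varphi_{g}.$$
Then $f$ agrees with $a$ on $G_{x}$, and so $f \neq 0$.
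If $y \notin V$, then $f$ vanishes on $L_{y}$.
If $y \in V$ is periodic, then the sums in \eqref{eq:global} are the coordinates of $\varphi (y)a_{y} = 0$.
Thus (3) fails.

Finally, we prove that (4) implies (1).
Let $x \in G^{0}$ and $f \in \CC (G)$.
Let $W$ be the finite set consisting of $x$ and those $u \in G_{x}$ for which $f(u) \neq 0$.
Theorem~\ref{thm:separating}(ii) provides limit kernels $N_{i} = N_{\p_{i}}$ and elements $\xi_{i} \in \C G_{x}$ such that
$$\sum_{i} \|\xi_{i}\delta_{N_{i}}\|^{2} = 1 \quad \mbox{and} \quad
f(x) = \sum_{i} \sum_{u \in G_{x}} f(u) \langle u\xi_{i}\delta_{N_{i}}, \xi_{i}\delta_{N_{i}} \rangle.$$
By Lemma~\ref{lem:limit} and Lemma~\ref{lem:norms}(ii), it follows that $|f(x)| \leq \|f\|_{\fd}$.
The positive functional $f \mapsto f(x) = \langle \lambda_{x}(f)\delta_{x}, \delta_{x} \rangle$ therefore extends to the $C^{\ast}$-algebra obtained by completing $\CC (G)$ for the seminorm $\|\cdot\|_{\fd}$.
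Since $\delta_{x}$ is a cyclic vector for $\lambda_{x}$, this gives $\|\lambda_{x}(f)\| \leq \|f\|_{\fd}$.
Taking the supremum over $x$, and using Lemma~\ref{lem:norms}(iii), we obtain $\|f\|_{r} = \|f\|_{\fd}$.
Hence the direct sum of the finite-dimensional representations extends to an isometric representation of $C^{\ast}_{r}(G)$.
\end{proof}

The hypothesis on the local groups cannot be omitted: a non-abelian free group satisfies (2) but not (1).
An amenable Hausdorff \'etale groupoid has amenable local groups and satisfies $C^{\ast}(G) = C^{\ast}_{r}(G)$ \cite[Propositions~5.1.1 and 6.1.8]{ADR}.
We therefore have the following solution to the problem described in the introduction.

\begin{corollary}\label{cor:amenable}
Let $G$ be an amenable Hausdorff \'etale groupoid.
Then $C^{\ast}(G)$ is residually finite-dimensional if and only if the equivalent conditions {\rm (2)--(5)} of Theorem~\ref{thm:main} hold.
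\end{corollary}

\begin{remark}
{\em Both halves of \cite[Theorem~C]{SS} can be read off from condition (4).
The periodic units are dense precisely when no $\X_{x}$ is empty.
If $G$ is Hausdorff and the periodic units with MAP local groups are dense, then every $\X_{x}$ contains the trivial subgroup.
When $G$ is a group, $\X_{x}$ consists of the von Neumann kernel alone and we recover Bekka's theorem.}
\end{remark}

By condition (5), the linear algebra disappears when the locally finite radicals are trivial, since $\X_{x}$ must then contain the trivial subgroup.
Unwinding the definition of $\X_{x}$ gives the following, which applies in particular to torsion-free local groups.

\begin{corollary}
Suppose that the local groups of $G$ are amenable and have no non-trivial locally finite normal subgroups.
Then $C^{\ast}_{r}(G)$ is residually finite-dimensional if and only if,
for each unit $x$ and each finite set $W \subseteq G_{x} \setminus \{x\}$,
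every neighbourhood of $x$ contains a periodic unit $y$ such that $U_{g}(y) \notin N_{y}$ for all $g \in W$.
\end{corollary}

\section{Bundles of groups and inverse semigroups}

We now use Theorem~\ref{thm:main} to answer the question of Shulman and Skalski.
The same examples will show that the linear equations in that theorem cannot in general be replaced by a condition on individual bisections,
although for inverse semigroups they can.

\subsection{The question of Shulman and Skalski}

Let $E$ be a finite-dimensional vector space over $\mathbb{F}_{2}$, and let $\Omega$ be a set of at least two non-zero vectors in $E$.
Let $\Gamma$ be the set of triples $(z,p,q)$, where $z \in E$ and $p,q \colon \Omega \times \N \rightarrow \mathbb{F}_{2}$ are finitely supported, with the product
$$(z,p,q)(z',p',q') = \Bigl( z + z' + \sum_{v,n} p(v,n)q'(v,n)v, \ p + p', \ q + q' \Bigr).$$
This is a locally finite group in which $E$ is a central subgroup.
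Let $a_{v,n}$ and $b_{v,n}$ be the elements $(0,e,0)$ and $(0,0,e)$, where $e$ is the characteristic function of $(v,n)$.
The commutator of $a_{v,n}$ and $b_{v,n}$ is $v$, and all other pairs of these elements commute.

Let $X$ be the Cantor set $\Omega^{\N}$.
For $x = (x_{n}) \in X$, let $\Gamma_{x}$ be the subgroup generated by $E$ and all the elements $a_{x_{n},n}$ and $b_{x_{n},n}$.
Define
$$G(E,\Omega) = \{ (x,g) \in X \times \Gamma \colon g \in \Gamma_{x} \}.$$
This is a clopen subgroupoid of the constant bundle of groups $X \times \Gamma$.
It is Hausdorff and \'etale, and it is amenable because it is an increasing union of compact open subgroupoids.
Every unit $x$ is periodic and has local group $\Gamma_{x}$.

\begin{lemma}\label{lem:kernel}
The von Neumann kernel $N_{x}$ of $\Gamma_{x}$ is the subspace $E_{x}$ of $E$ spanned by the vectors that occur infinitely often in $x$.
\end{lemma}
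\begin{proof}
Suppose that $x_{n} = v$ for all $n$ in an infinite set $I$, and let $\rho$ be an irreducible finite-dimensional unitary representation of $\Gamma_{x}$.
Then $\rho (v) = \pm 1$.
If $\rho (v) = -1$, then for $m,n \in I$ conjugation by $\rho (b_{v,m})$ multiplies $\rho (a_{v,n})$ by $-1$ when $m = n$, and fixes it otherwise.
The infinitely many matrices $\rho (a_{v,n})$ would then be linearly independent, which is impossible.
Thus $E_{x} \subseteq N_{x}$.
On the other hand, $x_{n} \in E_{x}$ for all but finitely many $n$, and so $\Gamma_{x}/E_{x}$ is the direct product of a finite group and an elementary abelian group.
It is therefore MAP, and $N_{x} \subseteq E_{x}$.
\end{proof}

\begin{proposition}\label{prop:bundle}
The $C^{\ast}$-algebra of $G(E,\Omega)$ is residually finite-dimensional if and only if each character of $E$ is trivial on some element of $\Omega$.
\end{proposition}
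\begin{proof}
Let $x \in X$.
By Lemma~\ref{lem:kernel}, every limit kernel at $x$ is a subgroup of $E$ containing an element of $\Omega$.
For each $v \in \Omega$ the sequences that are eventually equal to $v$ are dense, and so the subgroup generated by $v$ is a limit kernel at $x$.
It follows that the equations \eqref{eq:linear} for $\X_{x}$ say precisely that $a(1+v) = 0$ in $\C \Gamma_{x}$ for all $v \in \Omega$.

For a character $\chi$ of $E$, let $e_{\chi} \in \C E$ be the corresponding idempotent, so that $(1+v)e_{\chi} = (1 + \chi (v))e_{\chi}$.
If $\chi$ is non-trivial on every element of $\Omega$, then $e_{\chi}$ is a non-zero solution.
If there is no such character, then any solution $a$ satisfies $ae_{\chi} = 0$ for all $\chi$, and so $a = 0$.
The result now follows from Corollary~\ref{cor:amenable}.
\end{proof}

\begin{theorem}\label{thm:answer}
There are amenable Hausdorff \'etale groupoids $G$ and $G'$, each with a Cantor set of units all of which are periodic, such that the following hold.
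\begin{description}
\item[{\rm (i)}] $C^{\ast}(G)$ is residually finite-dimensional, but no local group of $G$ is maximally almost periodic.
Indeed, the trivial subgroup is not a limit kernel at any unit.
\item[{\rm (ii)}] $C^{\ast}(G')$ is not residually finite-dimensional, but its finite-dimensional representations separate the compact open bisections of $G'$.
\end{description}
\end{theorem}
\begin{proof}
Let $E$ have dimension two, with basis $v_{1},v_{2}$.

(i) Put $G = G(E, \{v_{1},v_{2},v_{1}+v_{2}\})$.
Every character of $E$ is trivial on some non-zero vector, and so $C^{\ast}(G)$ is RFD by Proposition~\ref{prop:bundle}.
In every sequence $x$ some vector occurs infinitely often.
Thus, by Lemma~\ref{lem:kernel}, every $N_{x}$ and every limit kernel is non-trivial.

(ii) Put $G' = G(E, \{v_{1},v_{2}\})$.
There is a character that takes the value $-1$ on both $v_{1}$ and $v_{2}$, and so $C^{\ast}(G')$ is not RFD.
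Let $U$ and $U'$ be distinct compact open bisections.
If their domains differ, then they are separated by the trivial representation of a local group.
Otherwise there are $g \neq h$ in $\Gamma$ such that $U(y) = (y,g)$ and $U'(y) = (y,h)$ for all $y$ in a non-empty open set.
Choose $i$ so that $g^{-1}h \neq v_{i}$, and choose $y$ in this open set to be eventually equal to $v_{i}$.
Then $g^{-1}h \notin N_{y}$, and so a finite-dimensional representation of $\Gamma_{y}$ separates $U$ from $U'$.
\end{proof}

Part (i) shows that the sufficient condition in \cite[Theorem~C]{SS} is not necessary.

\subsection{Inverse semigroups}

Let $S$ be a countable inverse semigroup, and let $G$ be its universal groupoid, which is often not Hausdorff.
The full and reduced $C^{\ast}$-algebras of $S$ are those of $G$ \cite[Section~4.4]{Paterson}.
Under this identification, the semigroup algebra $\C S$ is the span of the characteristic functions of the compact open bisections \cite{Steinberg}.
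Here, in contrast to Theorem~\ref{thm:answer}(ii), Bekka's theorem holds word for word.

\begin{corollary}
Suppose that the universal groupoid of $S$ has amenable local groups.
Then $C^{\ast}_{r}(S)$ is residually finite-dimensional if and only if the finite-dimensional $\ast$-representations of $S$ separate its elements.
If $S$ is finitely generated, this happens if and only if $S$ is residually finite.
\end{corollary}
\begin{proof}
The condition is necessary because $S$ embeds in $C^{\ast}_{r}(S)$.
Suppose that it holds.
The matrix coefficients of the finite-dimensional $\ast$-representations of $S$ form a unital algebra of functions that separates points.
They therefore realize every function on a given finite subset of $S$, and so these representations separate the points of $\C S$.
Suppose that some $\X_{x}$ is not separating.
In the proof that (3) implies (4) in Theorem~\ref{thm:main}, we may take $\varphi$ to be the characteristic function of a compact open set.
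This produces a non-zero element of $\C S$ that satisfies \eqref{eq:global}, contrary to Lemma~\ref{lem:norms}(i).
Hence $C^{\ast}_{r}(S)$ is RFD by Theorem~\ref{thm:main}.

For the last statement we use Mal'cev's argument.
The entries of a finitely generated semigroup of complex matrices lie in a finitely generated commutative ring, and such a ring is residually finite.
Conversely, a finite quotient of $S$ is an inverse semigroup and so has a faithful $\ast$-representation by partial permutation matrices.
\end{proof}

\end{document}
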